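\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\defn}[1]{{\color{blue!60!black}\bfseries #1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\md}{mod}
\newcommand{\dtors}{d\text{-}\mathrm{tors}\,}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
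\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bo}{\mathbf o}
\newcommand{\bp}{\mathbf p}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uc}{\underline{c}}

\title{Every finite lattice is an interval of higher torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segovia proved that the lattices of $d$-torsion classes of the higher Auslander and Nakayama algebras of type $\mathbb A$ are join-semidistributive, and asked whether this holds for every $d$-cluster tilting subcategory. We show that the answer is negative for each $d\geq 2$, even for $d$-representation-finite algebras. Moreover, for each $d\geq 2$ and over any field, every finite lattice is an interval in the lattice of $d$-torsion classes of some finite-dimensional algebra. We also prove that every finite lattice is a sublattice of the lattice of higher torsion classes of a tensor power of one fixed $2$-representation-finite algebra.
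\end{abstract}

\section{Introduction}

The lattice of torsion classes of a finite-dimensional algebra is always semidistributive \cite{DIRRT}, and much of its combinatorics rests on this fact. In Iyama's higher homological algebra \cite{Iyama}, the module category is replaced by a $d$-cluster tilting subcategory, and torsion classes by the $d$-torsion classes of J\o rgensen \cite{Jorgensen}. August, Haugland, Jacobsen, Kvamme, Palu and Treffinger \cite{AHJKPT} proved that these again form a lattice, and observed that it need not be semidistributive.

Segovia \cite{Seg25,Seg26} showed that a good deal survives in type $\mathbb A$. Using his $(P,\phi)$-Tamari lattices, he proved that the lattices of $d$-torsion classes of the higher Auslander algebras of type $\mathbb A$ are join-semidistributive, join-congruence uniform and left modular, and that those of the higher Nakayama algebras of type $\mathbb A$ are lattice quotients of them. The last question of \cite{Seg25} asks whether join-semidistributivity holds for every $d$-cluster tilting subcategory. To our knowledge this question has remained open.

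We answer it, and we determine the intervals that can occur in finite lattices of $d$-torsion classes. Over any field, we prove the following.
\begin{itemize}
\item For each $d\geq 2$ there is a $d$-representation-finite algebra whose lattice of $d$-torsion classes is neither join-semidistributive nor left modular (Theorem~\ref{thm:counter}).
\item For each $d\geq 2$, \emph{every finite lattice is an interval} in the lattice of $d$-torsion classes of some finite-dimensional algebra (Theorem~\ref{thm:interval}). This is our main result. It shows that no nontrivial property inherited by intervals can replace join-semidistributivity in the question.
\item There is an algebra $B$ with ten simple modules such that every finite lattice with at most $n$ join-irreducibles is a sublattice of the lattice of $2n$-torsion classes of the $2n$-representation-finite algebra $B^{\otimes n}$ (Theorem~\ref{thm:sublattice}).
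\end{itemize}
We do not know whether every finite lattice is an entire lattice of $d$-torsion classes.

The constructions start from known ones. The algebra $B$ belongs to a family of Iyama and Oppermann \cite{IO}, the tensor products are those of Herschend and Iyama \cite{HI}, and gluing algebras to produce cluster tilting subcategories is an idea of Vaso \cite{Vaso1,Vaso2}. Our contribution is to control the $d$-torsion classes of the resulting algebras. The key point is that the middle terms of a $d$-extension can have a simple quotient that is not a composition factor of either end term. We use this to build a logical ``and'' gate out of simple modules, and then wire such gates together.

Section~\ref{sec:background} contains the background. Section~\ref{sec:tools} gives general tools, in particular a description of the $d$-torsion classes of a glued algebra. In Section~\ref{sec:algebras} we introduce our algebras and study their $d$-torsion classes. The three theorems are proved in Section~\ref{sec:main}.

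\section{Background on lattices and higher torsion classes}
\label{sec:background}

All lattices are finite, with minimum $\hat 0$ and maximum $\hat 1$. We write $[n]=\{1,\dots,n\}$. A lattice is \defn{join-semidistributive} if $a\vee b=a\vee b'$ implies $a\vee(b\wedge b')=a\vee b$. Join-congruence uniform (that is, lower bounded) lattices have this property \cite{FJN}. An element $a$ is \defn{left modular} if $(b\vee a)\wedge b'=b\vee(a\wedge b')$ whenever $b<b'$. A lattice is left modular if some maximal chain consists of left modular elements.

We fix a field $k$, write $D=\Hom_k(-,k)$, and always assume $d\geq 2$. Algebras are finite-dimensional bound quiver algebras over $k$, and modules are finite-dimensional representations. The simple, indecomposable projective and indecomposable injective modules at a vertex $v$ are $S_v$, $P_v$ and $I_v$. Thus $S_v$ is projective when $v$ is a sink and injective when $v$ is a source. The support of a module $M$ is $\supp M=\{v\mid M_v\neq 0\}$. A vertex $v$ lies in it if and only if $\Hom(P_v,M)\neq0$, if and only if $\Hom(M,I_v)\neq 0$. We call $u$ an \defn{ancestor} of $v$ if the quiver has a path, possibly trivial, from $u$ to $v$. Subcategories are full and closed under finite direct sums and summands.

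A subcategory $\cM\subseteq\md\Lambda$ with finitely many indecomposables is \defn{$d$-cluster tilting} if
\[
\cM=\{X\mid \Ext^i(\cM,X)=0\text{ for }0<i<d\}=\{X\mid \Ext^i(X,\cM)=0\text{ for }0<i<d\}.
\]
If moreover $\Lambda$ has global dimension at most $d$, then $\Lambda$ is \defn{$d$-representation-finite}. Every monomorphism $U\to M$ between objects of $\cM$ extends to an exact sequence
\begin{equation}\label{eq:seq}
0\to U\to M\to V_1\to\cdots\to V_d\to 0
\end{equation}
with all terms in $\cM$ \cite[Theorem 3.16]{Jasso}.

\begin{defi}[\cite{Jorgensen}]
A subcategory $\cU\subseteq\cM$ is a \defn{$d$-torsion class} if each $M\in\cM$ has a sequence \eqref{eq:seq} with $U\in\cU$ such that $0\to\Hom(N,V_1)\to\cdots\to\Hom(N,V_d)\to0$ is exact for all $N\in\cU$.
\end{defi}

\begin{thm}[{\cite[Theorem 1.2]{AHJKPT}}]
Ordered by inclusion, the $d$-torsion classes in $\cM$ form a lattice $\dtors\cM$ whose meet is intersection.
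\end{thm}

\section{General results on higher torsion classes}
\label{sec:tools}

\subsection{A criterion}

Let $\cM$ be a $d$-cluster tilting subcategory. For $\cU\subseteq\cM$ and a module $M$, the \defn{trace} $\tr_\cU M$ is the sum of the images of all maps from objects of $\cU$ to $M$. The next lemma is a variant of \cite[Theorem 1.1]{AJST}.

\begin{lem}\label{lem:criterion}
A subcategory $\cU\subseteq \cM$ is a $d$-torsion class if and only if, for every indecomposable $M\in\cM$,
\begin{itemize}
\item[\rm(T1)] $\tr_\cU M\in\cU$, and
\item[\rm(T2)] the map $\Ext^d(N,\tr_\cU M)\to\Ext^d(N,M)$ is injective for all $N\in\cU$.
\end{itemize}
\end{lem}

\begin{proof}
Consider a sequence \eqref{eq:seq} with $U\in\cU$, and let $N\in\cU$. The $V_j$ form a coresolution of $M/U$ and satisfy $\Ext^i(N,V_j)=0$ for $0<i<d$. By dimension shifting, the cohomology of $\Hom(N,V_\bullet)$ at $V_{i+1}$ is $\Ext^i(N,M/U)$ for $0\leq i<d$.

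Now use the long exact sequence of $0\to U\to M\to M/U\to0$. For $i=0$ this group is the cokernel of $\Hom(N,U)\to\Hom(N,M)$, which vanishes for all $N\in \cU$ exactly when $U=\tr_\cU M$. For $0<i<d-1$ it is zero. For $i=d-1$ it is the kernel of $\Ext^d(N,U)\to\Ext^d(N,M)$. As (T1) and (T2) are additive in $M$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:addsinks}
Let $\cU$ be a $d$-torsion class and $\cS$ a set of simple projective modules with $\Ext^d(\cU,\cS)=0$. Then $\add(\cU\cup\cS)$ is a $d$-torsion class.
\end{lem}

\begin{proof}
Its trace in $M$ has the form $\tr_\cU M\oplus S$ with $S\in\add\cS$, which gives (T1). Condition (T2) follows from (T2) for $\cU$, because $\Ext^d(\cU,S)=0$ and $\Ext^d(\cS,-)=0$.
\end{proof}

\subsection{Gluing sources to sinks}

Let $\Gamma$ be an algebra, possibly disconnected, whose quiver has no isolated vertex. Choose distinct sources $s_1,\dots,s_l$ and distinct sinks $t_1,\dots,t_l$. The \defn{glued algebra} $\Lambda$ is obtained by identifying $s_j$ and $t_j$ to a vertex $z_j$, for each $j$. Its relations are those of $\Gamma$ together with all paths of length two having some $z_j$ as middle vertex. It is finite-dimensional, since its nonzero paths come from paths of $\Gamma$. There is an exact functor
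\[
F:\md\Gamma\to\md\Lambda,\qquad (FM)_{z_j}=M_{s_j}\oplus M_{t_j},
\]
which changes nothing at the other vertices. Note that $FS_{s_j}=FS_{t_j}=S_{z_j}$. We call a subcategory of $\md\Gamma$ \defn{balanced} if, for each $j$, it contains both or neither of $S_{s_j}$ and $S_{t_j}$.

For representation-directed algebras and for Nakayama algebras, results of the kind of the first assertion below appear in \cite{Vaso1,Vaso2,HKV}. We give a proof in the generality that we need.

\begin{prop}\label{prop:glue}
Let $\cM\subseteq\md\Gamma$ be $d$-cluster tilting. Then $F\cM\subseteq\md\Lambda$ is $d$-cluster tilting, and $\cU\mapsto F\cU$ is an isomorphism from the poset of balanced $d$-torsion classes in $\cM$ to $\dtors F\cM$.
\end{prop}

\begin{proof}
\emph{Objects.} Call a $\Gamma$-module \emph{$t$-reduced} if it has no summand $S_{t_j}$. This means that at each $t_j$ it is spanned by the images of the incoming arrows. Dually, it is \emph{$s$-reduced} if it has no summand $S_{s_j}$, that is, if at each $s_j$ the outgoing arrows have zero common kernel.

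Let $X$ be a $\Lambda$-module and let $W_j\subseteq X_{z_j}$ be the sum of the images of the incoming arrows. The outgoing arrows kill $W_j$. Placing $W_j$ at $t_j$ and $X_{z_j}/W_j$ at $s_j$ gives a $t$-reduced $\Gamma$-module $X^\flat$ with $FX^\flat\cong X$. Also $(FM)^\flat\cong M$ when $M$ is $t$-reduced. So $F$ induces a surjection on isomorphism classes of indecomposables, which only identifies $S_{s_j}$ with $S_{t_j}$. In particular, every $\Lambda$-module is the image of a $t$-reduced module and also of an $s$-reduced module. Since $\cM$ contains all $S_{s_j}$ and $S_{t_j}$, the subcategories of $F\cM$ are in bijection with the balanced subcategories of $\cM$.

\emph{Morphisms.} At $z_j$, a map $FN\to FM$ is a $2\times2$ block matrix. The block $N_{s_j}\to M_{t_j}$ is subject to no condition. The block $N_{t_j}\to M_{s_j}$ kills the images of the incoming arrows and lands in the common kernel of the outgoing ones. Hence, if $N$ is $t$-reduced or $M$ is $s$-reduced, we have a natural decomposition
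\begin{equation}\label{eq:hom}
\Hom_\Lambda(FN,FM)=\Hom_\Gamma(N,M)\oplus\bigoplus_j\Hom_k(N_{s_j},M_{t_j}).
\end{equation}

\emph{Extensions.} Let $N\in\cM$ be $t$-reduced, with minimal projective resolution $R_\bullet$. We have $\Ext^i(N,S_{t_j})=0$ for $0\leq i<d$, so no $P_{t_j}$ occurs in $R_0,\dots,R_{d-1}$. The functor $F$ sends every other indecomposable projective to a projective. Thus the resolution $FR_\bullet$ of $FN$ is projective in degrees below $d$, and it computes $\Ext^i_\Lambda(FN,-)$ for $i\leq d$. The last summand of \eqref{eq:hom} is an exact functor of $N$. Therefore
\begin{equation}\label{eq:ext}
\Ext^i_\Lambda(FN,FM)\cong\Ext^i_\Gamma(N,M)\qquad(1\leq i\leq d),
\end{equation}
naturally in the $s$-reduced module $M$. The $S_{t_j}$ are projective, so \eqref{eq:ext} shows that $\Ext^i(F\cM,FM)=0$ for $0<i<d$ if and only if $M\in\cM$. Together with the dual argument, this proves that $F\cM$ is $d$-cluster tilting.

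\emph{Torsion classes.} Let $\cU\subseteq\cM$ be balanced, and assume that one of $\cU$ and $F\cU$ is a $d$-torsion class. If $N\in\cU$ and $N_{s_j}\neq0$, then $N$ surjects onto $S_{s_j}$ and $FN$ surjects onto $S_{z_j}$. In either case (T1) gives $S_{s_j},S_{t_j}\in\cU$.

It follows that $\cU$ satisfies (T1) and (T2) at the simple modules $S_{s_j}$. It also follows, by \eqref{eq:hom}, that $\tr_{F\cU}FM=F(\tr_\cU M)$ for every $s$-reduced $M\in\cM$. For such $M$, the submodule $\tr_\cU M$ is again $s$-reduced. So (T1) holds for $\cU$ at $M$ if and only if it holds for $F\cU$ at $FM$. The same is true of (T2) by \eqref{eq:ext}, because $N=S_{t_j}$ imposes no condition over $\Gamma$ and every object of $F\cU$ is the image of a $t$-reduced object of $\cU$. Hence both $\cU$ and $F\cU$ are $d$-torsion classes.
\end{proof}

\section{The algebras $B^{\otimes n}\otimes K^{\otimes r}$}
\label{sec:algebras}

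\subsection{Definition and first properties}

Let $B$ be the algebra with vertices $c$ and $x_i,m_i,y_i$ for $i\in\mathbb Z/3$, and arrows
\[
x_i\to m_i,\qquad x_i\to m_{i+1},\qquad m_i\to y_i,\qquad m_i\to c
\]
(see Figure~\ref{fig:B}). The relations say that $x_i\to m_{i+1}\to y_{i+1}$ is zero and that the two paths from $x_i$ to $c$ are equal. We write $V$ for the set of vertices of $B$. The indecomposable projectives and injectives have dimension at most one at each vertex. The non-simple ones have supports
\begin{gather*}
P_{x_i}:\{x_i,m_i,m_{i+1},y_i,c\},\qquad P_{m_i}:\{m_i,y_i,c\},\\
I_{m_i}:\{x_{i-1},x_i,m_i\},\qquad I_{y_i}:\{x_i,m_i,y_i\},\qquad I_c:V\setminus\{y_0,y_1,y_2\}.
\end{gather*}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35,>=latex]
\node (c) at (0,0) {$c$};
\node (m0) at (60:1) {$m_0$};
\node (m1) at (180:1) {$m_1$};
\node (m2) at (300:1) {$m_2$};
\node (x0) at (120:1) {$x_0$};
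\node (x1) at (240:1) {$x_1$};
\node (x2) at (0:1) {$x_2$};
\node (y0) at (30:1.732) {$y_0$};
\node (y1) at (150:1.732) {$y_1$};
\node (y2) at (270:1.732) {$y_2$};
\foreach \a/\b in {x0/m0,x1/m1,x2/m2,x0/m1,x1/m2,x2/m0,m0/y0,m1/y1,m2/y2,m0/c,m1/c,m2/c}
  \draw[->] (\a)--(\b);
\end{tikzpicture}
\caption{The quiver of $B$. The three squares commute. A path from some $x_i$ to some $y_j$ is nonzero exactly when it is straight.}
\label{fig:B}
\end{figure}

Let $K$ be the path algebra of $p\leftarrow o\to q$. For $n\geq1$ and $r\geq0$, put
\[
\Gamma=B^{\otimes n}\otimes K^{\otimes r},\qquad d=2n+r,\qquad \cM=\add(\Gamma\oplus D\Gamma).
\]
The vertices of $\Gamma$ are tuples, and each arrow changes one coordinate. The modules $P_v$ and $I_v$ are tensor products of the corresponding modules of the factors, and so are the $\Hom$ spaces between them. Let $\sigma$ be the permutation of the vertices that acts on each coordinate by
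\[
x_i\mapsto x_{i+1},\quad m_i\mapsto m_{i+1},\quad y_i\mapsto y_{i+1},\quad c\mapsto c,\quad p\leftrightarrow q,\quad o\mapsto o.
\]

The first assertion of the next lemma is an instance of \cite[Section 5]{IO} and \cite[Corollary 1.5]{HI}. We include a direct proof, since we also need the formula.

\begin{lem}\label{lem:RF}
The algebra $\Gamma$ is $d$-representation-finite, with $d$-cluster tilting subcategory $\cM$. We have $\Hom(D\Gamma,\Gamma)=0$ and, naturally in the module $X$,
\begin{equation}\label{eq:AR}
\Ext^d(I_v,X)\cong D\Hom(X,P_{\sigma v}).
\end{equation}
In particular, $\Ext^d(I_v,P_u)\neq0$ if and only if $u\in\supp P_{\sigma v}$. Every indecomposable projective with simple socle is simple.
\end{lem}

\begin{proof}
The algebras $B$ and $K$ have global dimension at most $2$ and $1$, so $\Gamma$ has global dimension at most $d$. Let $\nu$ be the derived Nakayama functor. We claim that
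\begin{equation}\label{eq:nu}
\nu I_v\cong P_{\sigma v}[d].
\end{equation}
By the K\"unneth formula it suffices to treat $K$ and $B$. For $K$, the Auslander--Reiten translation sends $I_o,I_p,I_q$ to $P_o,P_q,P_p$, as required. For $B$, the minimal projective resolutions of the injectives are
\[
\begin{array}{ll}
I_{x_i}: & P_{y_{i+1}}\oplus P_c\to P_{m_i}\oplus P_{m_{i+1}}\to P_{x_i},\\
I_{m_i}: & P_{y_{i+1}}\oplus P_c\to P_{m_0}\oplus P_{m_1}\oplus P_{m_2}\to P_{x_{i-1}}\oplus P_{x_i},\\
I_{y_i}: & P_{y_{i+1}}\to P_{m_{i+1}}\to P_{x_i},\\
I_c: & P_c\to P_{m_0}\oplus P_{m_1}\oplus P_{m_2}\to P_{x_0}\oplus P_{x_1}\oplus P_{x_2},
\end{array}
\]
where each arrow of the quiver between two consecutive terms contributes a component with coefficient $\pm1$. Applying $\nu$ replaces each $P_u$ by $I_u$. From the supports listed above, one reads off vertex by vertex that the resulting complexes are exact except at the left end. The kernels there are $P_{x_{i+1}}$, $P_{m_{i+1}}$, $P_{y_{i+1}}$ and $P_c$ respectively. For instance, the first complex becomes an exact sequence $k\to k^2\to k$ at $x_i$, an isomorphism at $x_{i-1}$ and $m_i$, a surjection $k^2\to k$ at $x_{i+1}$ and $m_{i+1}$, and $k\to 0$ at $m_{i+2}$, $y_{i+1}$ and $c$. This proves \eqref{eq:nu}.

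Serre duality now gives \eqref{eq:AR}, and $\Ext^i(D\Gamma,\Gamma)=0$ for $i\neq d$. So $\Ext^i(\cM,\cM)=0$ for $0<i<d$.

Conversely, let $X$ be indecomposable and non-projective, with $\Ext^i(X,\Gamma)=0$ for $0<i<d$. Write $(-)^*=\Hom(-,\Gamma)$. A projective resolution of $X$ gives an exact sequence
\[
0\to X^*\to R_0^*\to\cdots\to R_d^*\to\Ext^d(X,\Gamma)\to0.
\]
By the bound on the global dimension, $R_0^*/X^*$ is projective. So $X^*$ is a summand of $R_0^*$, and it is zero because $X$ has no projective summand. Thus $\nu X=Y[d]$ for a module $Y$. By \eqref{eq:nu}, $\Ext^i(Y,\Gamma)\cong\Ext^i(X,D\Gamma)=0$ for all $i>0$, so $Y$ is projective. By \eqref{eq:nu} again, $X$ is injective. The dual argument completes the proof that $\cM$ is $d$-cluster tilting.

Finally, the non-simple indecomposable projectives of $B$ and $K$ have socles of length two. This gives the last assertion.
\end{proof}

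\subsection{Their $d$-torsion classes}

We first give three rules that force a module to lie in a $d$-torsion class.

\begin{lem}\label{lem:rules}
Let $\cU$ be a $d$-torsion class in $\cM$.
\begin{itemize}
\item[\rm(R1)] If $N\in\cU$ is indecomposable and not simple projective, then $I_v\in\cU$ for every ancestor $v$ of a vertex of $\supp N$.
\item[\rm(R2)] Let $u$ be a sink with $u\in\supp P_t$. If $P_u,I_{\sigma^{-1}t}\in\cU$, then $I_u\in\cU$.
\item[\rm(R3)] Let $u\to u'$ be an arrow. Let $t$ be a vertex with $u'\in\supp P_t$ that agrees with $u'$ in the coordinate changed by the arrow. If $P_{u'},I_{\sigma^{-1}t}\in\cU$, then $P_u\in\cU$.
\end{itemize}
\end{lem}

\begin{proof}
If $\tr_\cU I_v$ is nonzero, it is an object of $\cM$ with simple socle $S_v$. By Lemma~\ref{lem:RF}, it is either $I_v$ or the simple projective $S_v$.

(R1) Let $v\in\supp N$. There is a nonzero map $N\to I_v$. Its image is not simple projective, since otherwise it would split off $N$. Hence $\tr_\cU I_v=I_v$ and $I_v\in\cU$. The support of $I_v$ contains the starting points of all arrows to $v$, so we can iterate.

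(R2) The trace in $I_u$ is nonzero. It cannot be $P_u$ by (T2), since $\Ext^d(I_{\sigma^{-1}t},P_u)\neq0$ while $\Ext^d(I_{\sigma^{-1}t},I_u)=0$.

(R3) The module $R=\tr_\cU P_u$ lies in $\cM$ and has no injective summand, so it is projective. Suppose $R\neq P_u$. The arrow gives a map $P_{u'}\to P_u$ that factors through $R$ and does not lie in the square of the radical of $\add\Gamma$. So $P_{u'}$ is a summand of $R$, and $\Ext^d(I_{\sigma^{-1}t},R)\neq0$. On the other hand, looking at the coordinate changed by the arrow shows that $u\notin\supp P_t$. Hence $\Ext^d(I_{\sigma^{-1}t},P_u)=0$, contradicting (T2).
\end{proof}

\begin{ex}
Over $B$ there is an exact sequence $0\to S_{y_1}\to I_{y_1}\to I_{m_1}\to S_{x_0}\to0$. Its middle terms have $S_{x_1}$ as a quotient. Accordingly, by (R2) and (R1), every $2$-torsion class containing $S_{y_1}$ and $S_{x_0}$ contains $S_{x_1}$.
\end{ex}

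Next we construct $d$-torsion classes. Let $\Sigma=\{y_1,m_1,x_0,x_1\}$ be the set of ancestors of $y_1$ in $B$. We index the $B$-coordinates by $[n]$. For $A\subseteq[n]$, let
\[
\Sigma_A=\{v\mid v_f\in\Sigma\text{ for all }f\in[n]\setminus A\},\qquad \cM_A=\{M\in\cM\mid\supp M\subseteq\Sigma_A\}.
\]
The indecomposables of $\cM_A$ are the $I_v$ with $v\in\Sigma_A$, and the $P_u$ with $u_f=y_1$ for all $f\in[n]\setminus A$.

\begin{lem}\label{lem:classes}
The following are $d$-torsion classes in $\cM$.
\begin{itemize}
\item[\rm(a)] The subcategories $\add\{I_v\mid v\in Z\}$ and $\cX_Z=\add(\{D\Gamma\}\cup\{P_u\mid u\in Z\})$, for any set $Z$ of vertices closed under taking ancestors.
\item[\rm(b)] The subcategory $\cM_A$, for any $A\subseteq[n]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A nonzero map $I_v\to I_w$ or $P_v\to P_w$ forces $w$ to be an ancestor of $v$, and $\Hom(D\Gamma,\Gamma)=0$. So the trace in each indecomposable $M\in \cM$ is $0$, or else it is $M$ and $M$ lies in the subcategory. Lemma~\ref{lem:criterion} applies.

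(b) The trace in $I_w$ is $I_w$ if $w\in\Sigma_A$, and is $0$ otherwise. Only projectives contribute to the trace in $P_u$, which is therefore zero unless $u_f\in\{y_1,m_1,x_1\}$ for all $f\in[n]\setminus A$. In that case it is $P_{\bar u}\in\cM_A$, where $\bar u$ is obtained by replacing these coordinates by $y_1$. It is embedded in $P_u$ by the tensor product of the inclusions $P_{y_1}\subseteq P_{u_f}$ and of identity maps. This proves (T1).

By \eqref{eq:AR}, condition (T2) asks that every map $P_{\bar u}\to P_{\sigma v}$ with $v\in\Sigma_A$ extend to $P_u$. This can be checked one coordinate at a time. For $f\in[n]\setminus A$ we have $\sigma v_f\in\{y_2,m_2,x_1,x_2\}$, so $\Hom(P_{y_1},P_{\sigma v_f})\neq0$ only if $\sigma v_f=x_1$. The map then extends, because $P_{y_1}\subseteq P_{m_1}\subseteq P_{x_1}$.
\end{proof}

\section{Main results}
\label{sec:main}

\subsection{A counterexample for each $d$}
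\label{sec:counter}

In this subsection and the next, $\Gamma=B\otimes K^{\otimes(d-2)}$. The algebra $K^{\otimes(d-2)}$ has the unique source $\bo=(o,\dots,o)$, and $P_\bo$ is supported at every vertex. We single out the sink $\bp=(p,\dots,p)$. For $d=2$ both tuples are empty. We abbreviate
\[
\ux_i=S_{(x_i,\bo)},\qquad \uy_i=S_{(y_i,\bp)},\qquad \uc=S_{(c,\bp)}.
\]
The $\ux_i$ are all the simple injectives, while the $\uy_i$ and $\uc$ are simple projectives. Rule (R2) with $t=(x_i,\bo)$, followed by (R1), shows that for every $d$-torsion class $\cU$ and every sink $w$ of $K^{\otimes(d-2)}$,
\begin{align}
S_{(y_i,w)},\ \ux_{i-1}\in\cU&\implies \ux_i\in\cU,\label{eq:y}\\
S_{(c,w)},\ \ux_{i-1}\in\cU&\implies \ux_0,\ux_1,\ux_2\in\cU.\label{eq:c}
\end{align}

\begin{thm}\label{thm:counter}
For each $d\geq2$, the lattice of $d$-torsion classes of the $d$-representation-finite algebra $B\otimes K^{\otimes(d-2)}$ is not join-semidistributive, hence not join-congruence uniform. It is not left modular either.
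\end{thm}

\begin{proof}
By Lemmas~\ref{lem:addsinks} and~\ref{lem:classes}(a), $\add S$ is a $d$-torsion class whenever $S$ is simple projective or simple injective. By \eqref{eq:c} we have $\add\uc\vee\add\ux_0=\add\uc\vee\add\ux_1$. This class is strictly larger than $\add\uc$, although $\add\ux_0\wedge\add\ux_1=0$. So join-semidistributivity fails.

By (R1), each nonzero $d$-torsion class contains a simple projective or a simple injective. So the classes $\add S$ above are all the atoms. Every maximal chain contains an atom, so it suffices to show that no atom $\cA$ is left modular. For this we find $d$-torsion classes $\cB\subsetneq\cC$ with $\cA\wedge\cC=0$ and $\cC\subseteq\cA\vee\cB$.

If $\cA$ is generated by $S_{(y_i,w)}$ or $S_{(c,w)}$, take $\cB=\add\ux_{i-1}$ and $\cC=\add(\ux_{i-1}\oplus\ux_i)$. If $\cA=\add\ux_{i-1}$, take $\cB=\add\uy_i$ and $\cC=\add(\uy_i\oplus\ux_i)$. The latter is a $d$-torsion class by Lemma~\ref{lem:addsinks}, since $y_i\notin\supp P_{x_{i+1}}$. In both cases $\cC\subseteq\cA\vee\cB$ by \eqref{eq:y} and \eqref{eq:c}.
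\end{proof}

\begin{remark}
By \cite[Section 5]{IO}, the algebra $B$ is an iterated $2$-APR tilt of the Auslander algebra of linearly oriented $\mathbb A_4$, to which the results of \cite{Seg25} apply. So neither join-semidistributivity nor left modularity is preserved by $2$-APR tilting.
\end{remark}

\subsection{Arbitrary lattices as intervals}

Let $\cO$ be the additive closure of the modules $I_{(x_0,w)}$, where $w$ runs over all vertices of $K^{\otimes(d-2)}$. It is a $d$-torsion class by Lemma~\ref{lem:classes}(a), and it contains $\ux_0$. Let $Y$ be one of the sets $\{\uy_1,\uy_2\}$ and $\{\uy_1,\uy_2,\uc\}$, and let $\cT_Y$ be the smallest $d$-torsion class containing $\cO$ and $Y$. We call the elements of $Y\cup\{\ux_1,\ux_2\}$ the \defn{ports}, and we write $\pi(\cU)$ for the set of ports that lie in $\cU$.

\begin{lem}\label{lem:gate}
\begin{itemize}
\item[\rm(a)] Let $\cU\in[\cO,\cT_Y]$. If $\uy_1\in\cU$, then $\ux_1\in\cU$. If $\ux_1,\uy_2\in\cU$, then $\ux_2\in\cU$. If $\uc\in\cU$, then $\ux_1,\ux_2\in\cU$.
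\item[\rm(b)] Each of the four sets
\[
\emptyset,\qquad\{\uy_2\},\qquad\{\uy_1,\ux_1\},\qquad Y\cup\{\ux_1,\ux_2\}
\]
is $\pi(\cU)$ for exactly one $\cU\in[\cO,\cT_Y]$. The first of these classes is $\cO$ and the last is $\cT_Y$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:y} and \eqref{eq:c}. For (b), let $Z$ be the set of ancestors of the sinks corresponding to $Y$. Then $\cT_Y\subseteq\cX_Z$, so the only simple projectives in $\cT_Y$ are those of $Y$. Put
\[
\cO'=\add(\cO\cup\{\uy_2\}),\qquad \cW=\cX_Z\cap\cM_\emptyset.
\]
The first is a $d$-torsion class by Lemma~\ref{lem:addsinks}, as $y_2\notin\supp P_{x_1}$. The second is one by Lemma~\ref{lem:classes}. Its indecomposables are the $I_{(v,w)}$ with $v\in\Sigma$ and $w$ arbitrary, and the $P_{(y_1,w)}$ with $w$ an ancestor of $\bp$.

We claim that any $d$-torsion class $\cU$ containing $\cO$ and $\uy_1$ contains $\cW$. For an arrow $(y_1,w)\to(y_1,w')$, apply (R3) with $t=(x_1,w')$, noting that $I_{\sigma^{-1}t}\in\cO$. By induction, $P_{(y_1,w)}\in\cU$ for every ancestor $w$ of $\bp$. If $d>2$, then $P_{(y_1,\bo)}$ is not simple and its support contains all the vertices $(y_1,w)$, so (R1) gives all the injectives of $\cW$. If $d=2$, then (R2) gives $I_{y_1}\in\cU$, and (R1) again applies. This proves the claim.

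Thus $\cO$, $\cO'$, $\cW$ and $\cT_Y$ lie in the interval and have the four given sets of ports. It remains to prove uniqueness. A class in the interval that contains $Y$ equals $\cT_Y$. Suppose now that $\ux_2\notin\cU$, and let $N\in\cU$ be indecomposable and not in $Y$. Every vertex of $B$ outside $\Sigma$ has $x_2$ as an ancestor. So (R1) shows that $N\in\cM_\emptyset$, whence $N\in\cW$. Likewise $y_1$, $m_1$ and $x_1$ have $x_1$ as an ancestor, so if also $\ux_1\notin\cU$, then $N\in\cO$. With the claim, this gives uniqueness in the other three cases.
\end{proof}

\begin{thm}\label{thm:interval}
Let $k$ be a field, $d\geq2$, and $L$ a finite lattice. There is a finite-dimensional $k$-algebra with a $d$-cluster tilting subcategory $\mathcal N$, having finitely many indecomposables, such that $L$ is isomorphic to an interval of $\dtors\mathcal N$.
\end{thm}

\begin{proof}
We may assume $|L|\geq2$. For each ordered pair $(a,b)$ of elements of $L\setminus\{\hat0\}$, take two copies $G_{a,b}$ and $H_{a,b}$ of $\Gamma$. We use $Y=\{\uy_1,\uy_2,\uc\}$ in $G_{a,b}$ and $Y=\{\uy_1,\uy_2\}$ in $H_{a,b}$. We label their ports by elements of $L$ as follows.
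\[
\begin{array}{c|ccccc}
 & \uy_1&\uy_2&\uc&\ux_1&\ux_2\\\hline
G_{a,b}& a& b& a\vee b& a& a\vee b\\
H_{a,b}& b&\hat0& & b& b
\end{array}
\]
The direct product of all these copies has a $d$-cluster tilting subcategory, namely the product of the copies of $\cM$. Its $d$-torsion classes are the tuples of $d$-torsion classes of the copies.

\emph{The gluing.} We identify each port with its vertex. Call \emph{passages} the pairs $(\uy_1,\ux_1)$ and $(\uc,\ux_2)$ in each $G_{a,b}$, and the pair $(\uy_1,\ux_2)$ in each $H_{a,b}$. A passage consists of a sink and a source with the same label, and every $e\neq\hat 0$ is the label of some passage. For each such $e$, arrange the passages with label $e$ in a cycle, and glue the source of each to the sink of the next. Finally, glue the source $\ux_1$ of $H_{a,b}$ to the sink $\uy_2$ of $G_{a,b}$.

Each port with nonzero label is glued exactly once, to a port with the same label. Let $\mathcal N$ be the $d$-cluster tilting subcategory of the glued algebra given by Proposition~\ref{prop:glue}. We identify $\dtors\mathcal N$ with the poset of balanced tuples.

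\emph{A copy of $L$.} Let $e\in L$. In each copy, the set of ports with label at most $e$ is one of the four sets of Lemma~\ref{lem:gate}(b). The corresponding classes form a tuple $\cU^e$, which is balanced because glued ports have equal labels. Clearly $\cU^e\subseteq\cU^{e'}$ if and only if $e\leq e'$.

\emph{It fills an interval.} Let $\cU$ be a balanced tuple with $\cU^{\hat0}\subseteq\cU\subseteq\cU^{\hat1}$. Each component lies in $[\cO,\cT_Y]$, and the components at the $H_{a,b}$ contain $\uy_2$. So in $H_{a,b}$, Lemma~\ref{lem:gate}(a) gives
\begin{equation}\label{eq:H}
\uy_1\in\cU\implies\ux_1\in\cU\implies\ux_2\in\cU.
\end{equation}
By this and Lemma~\ref{lem:gate}(a) for the $G_{a,b}$, if the sink of a passage lies in $\cU$, then so does its source. Going around the cycle, we see that the ports of the passages with a given label are either all in $\cU$ or all outside $\cU$. The port $\ux_1$ of $H_{a,b}$ behaves like the other ports with label $b$ by \eqref{eq:H}, and so does the port $\uy_2$ of $G_{a,b}$, which is glued to it. Hence there is a subset $J\subseteq L$ containing $\hat0$ such that a port lies in $\cU$ if and only if its label lies in $J$.

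Apply Lemma~\ref{lem:gate}(a) in $G_{a,b}$ once more. If $a,b\in J$, then $\ux_1,\uy_2\in\cU$, so $\ux_2\in\cU$ and $a\vee b\in J$. If $a\vee b\in J$, then $\uc\in\cU$, so $\ux_1\in\cU$ and $a\in J$. Thus $J$ is an order ideal closed under joins, that is, $J=[\hat0,e]$ for some $e\in L$. By the uniqueness in Lemma~\ref{lem:gate}(b), $\cU=\cU^e$. Therefore $e\mapsto\cU^e$ is an isomorphism from $L$ onto $[\cU^{\hat0},\cU^{\hat1}]$.
\end{proof}

\begin{coro}
Fix $d\geq2$. A property of finite lattices that is inherited by intervals, and that holds for all finite lattices of $d$-torsion classes, holds for all finite lattices. In particular, the order complex of a lattice of $d$-torsion classes need not be shellable, and the M\"obius functions of these lattices are unbounded.
\end{coro}

\subsection{Arbitrary lattices as sublattices for $B^{\otimes n}$}

The glued algebras above have oriented cycles, and their global dimension exceeds $d$. If $d$ is allowed to grow with the lattice, we can stay among $d$-representation-finite algebras.

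\begin{thm}\label{thm:sublattice}
Let $n\geq 1$, and let $L$ be a finite lattice with at most $n$ join-irreducibles. Then $L$ is isomorphic to a sublattice of the lattice of $2n$-torsion classes of the $2n$-representation-finite algebra $B^{\otimes n}$.
\end{thm}

From now on $\Gamma=B^{\otimes n}$ and $d=2n$. For a $d$-torsion class $\cV$, we call $A\subseteq[n]$ \defn{full} if $I_v\in\cV$ for all $v\in\Sigma_A$. Subsets of full sets are full. For $e\in[n]$, let $v^e$ be the vertex with $y_2$ in coordinate $e$ and $x_0$ in all the other coordinates.

\begin{lem}\label{lem:full}
Let $\cV$ be a $d$-torsion class containing $P_y$ for all $y\in\{y_0,y_1\}^n$. If $A$ is full, $e\notin A$ and $I_{v^e}\in\cV$, then $A\cup\{e\}$ is full.
\end{lem}

\begin{proof}
For $u\in V^A$ and $a\in V$, let $P(u,a)$ be the projective at the vertex with $u$ on $A$, $a$ at $e$ and $y_1$ elsewhere. Let $I(u,a)$ be the injective at the vertex with $u$ on $A$, $a$ at $e$ and $x_0$ elsewhere. We use (R3) in two ways, always with $t$ equal to $x_1$ outside $A\cup\{e\}$.
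\begin{itemize}
\item[(i)] Let $y\in\{y_0,y_1\}^A$, and let $\hat y$ be obtained from $y$ by replacing each $y_i$ by $x_i$. \emph{If $I(\sigma^{-1}\hat y,y_2)\in\cV$, then $P(y,x_2),P(y,x_0)\in\cV$.} Indeed, $I(\sigma^{-1}\hat y,m_2)\in\cV$ by (R1), and $P(y,y_0)\in\cV$ by hypothesis. Apply (R3) to the arrow $m_0\to y_0$ in coordinate $e$ with $t=(\hat y,y_0)$, and then to the arrows $x_2\to m_0$ and $x_0\to m_0$ with $t=(\hat y,m_0)$.
\item[(ii)] Let $a\in V$. \emph{If $I(v,\sigma^{-1}a)\in\cV$ for all $v\in V^A$, then the set $\{u\mid P(u,a)\in\cV\}$ is closed under taking ancestors.} Indeed, for an arrow $u\to u'$, apply (R3) with $t=(u',a)$.
\end{itemize}
Since $A$ is full and $\sigma^{-1}x_2=x_1\in\Sigma$, statement (ii) applies to $a=x_2$.

As $I_{v^e}\in\cV$, statement (i) applies to $y=(y_1,\dots,y_1)$. By (ii) we get $P((m_1,\dots,m_1),x_2)\in\cV$. The support of this module contains the vertex with $c$ on $A$, $y_2$ at $e$ and $y_1$ elsewhere. So (R1) gives $I(u,y_2)\in\cV$ for all $u\in\{x_0,x_1,x_2\}^A$. Hence (i) applies to every $y\in\{y_0,y_1\}^A$.

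Each $x_j$ is an ancestor of $y_0$ or of $y_1$. So (ii) gives $P(u,x_2)\in\cV$ for all $u\in\{x_0,x_1,x_2\}^A$. The supports of $P_{x_0},P_{x_1},P_{x_2}$ cover $V$, and $y_2,c\in\supp P_{x_2}$. By (R1), $\cV$ contains the injectives at all vertices that are arbitrary on $A$, equal to $y_2$ or $c$ at $e$, and equal to $y_1$ elsewhere.

In particular $I(v,x_2)\in\cV$ for all $v\in V^A$, so (ii) applies to $a=x_0$. As before, we get $P(u,x_0)\in\cV$ for all $u\in\{x_0,x_1,x_2\}^A$, and therefore the same injectives with $y_0$ at $e$. Those with $y_1$ at $e$ lie in $\cV$ because $A$ is full. Every vertex of $\Sigma_{A\cup\{e\}}$ is an ancestor of one of the vertices obtained, so (R1) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublattice}]
We may assume $|L|\geq 2$. Choose a surjection $\lambda$ from $[n]$ onto the set of join-irreducibles of $L$. For $A\subseteq[n]$, put $\cl(A)=\{e\mid\lambda(e)\leq\bigvee\lambda(A)\}$. The closed subsets of $[n]$ form a lattice isomorphic to $L$, with meet $A\cap A'$ and join $\cl(A\cup A')$.

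Call a sink $y\in\{y_0,y_1,y_2\}^n$ \emph{admissible} if the set of coordinates where it equals $y_2$ is contained in the closure of the set of coordinates where it equals $y_0$. All sinks in $\{y_0,y_1\}^n$ are admissible. Let $\cS$ be the set of simple projectives at admissible sinks, and let $Z$ be the set of ancestors of admissible sinks. For $A$ closed, define
\[
\cU_A=\add\big((\cX_Z\cap\cM_A)\cup\cS\big).
\]

\emph{This is a $d$-torsion class.} Let $y$ be admissible. If $y\in\Sigma_A$, then $P_y\in\cX_Z\cap\cM_A$ already. Otherwise $y$ equals $y_0$ in some coordinate outside $A$, because $A$ is closed. Since $y_0\notin\supp P_{\sigma v}$ for $v\in\Sigma$, Lemma~\ref{lem:RF} then gives $\Ext^d(\cM_A,P_y)=0$. We conclude by Lemmas~\ref{lem:classes} and~\ref{lem:addsinks}.

The map $A\mapsto\cU_A$ is injective, since $I_v\in\cU_A$ if and only if $v\in\Sigma_A$. It preserves meets, since $\cM_A\cap\cM_{A'}=\cM_{A\cap A'}$.

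\emph{It preserves joins.} Let $\cV=\cU_A\vee\cU_{A'}$ and $C=\cl(A\cup A')$. We must show that $\cU_C\subseteq\cV$. The empty set is full for $\cV$; let $E$ be a maximal full set. If $e\in A\cup A'$, then $I_{v^e}\in\cV$, so $e\in E$ by Lemma~\ref{lem:full}.

Suppose that $e\in\cl(E)\setminus E$. The sink $y$ with $y_0$ on $E$, $y_2$ at $e$ and $y_1$ elsewhere is admissible. It lies in $\supp P_t$, where $t$ has $x_0$ on $E$, $x_2$ at $e$ and $x_1$ elsewhere. As $\sigma^{-1}t\in\Sigma_E$, rule (R2) gives $I_y\in\cV$. The vertex $v^e$ is an ancestor of $y$, so $I_{v^e}\in\cV$ by (R1). Then Lemma~\ref{lem:full} contradicts the maximality of $E$. Hence $E$ is closed and contains $C$. So $C$ is full, and $\cV$ contains the injectives of $\cU_C$.

Finally, let $P_u\in\cX_Z\cap\cM_C$. There is a path from $u$ to an admissible sink, and all its vertices equal $y_1$ outside $C$. For an arrow $w\to w'$ of this path, let $t$ be obtained from $w'$ by replacing $y_1$ by $x_1$ outside $C$. Then $\sigma^{-1}t\in\Sigma_C$, so (R3) shows that $P_{w'}\in\cV$ implies $P_w\in\cV$. Starting from the sink, we obtain $P_u\in\cV$. Therefore $\cV=\cU_C$.
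\end{proof}

\begin{remark}
One property from \cite{Seg25} does extend to a large class. Suppose that $k$ is algebraically closed and that $\cM$ has $m$ indecomposables and no cycles of nonzero non-invertible maps between them, as for the algebras of Section~\ref{sec:algebras}. B\o rve, J\o rgensen and Sand\o y \cite{BJS} showed that $\dtors\cM$ then has length $m$. Each join-irreducible is generated by a single indecomposable, so there are exactly $m$ of them and the lattice is join-extremal.
\end{remark}

Our methods leave two questions open. In Theorem~\ref{thm:interval} the glued simple modules generate atoms of $\dtors\mathcal N$, so passing to an interval cannot be avoided in our construction.

\begin{question}
For $d\geq2$, is every finite lattice with at least two elements isomorphic to $\dtors\cM$ for some $d$-cluster tilting subcategory $\cM$?
\end{question}

\begin{question}
For fixed $d\geq 2$, is every finite lattice an interval, or at least a sublattice, of the lattice of $d$-torsion classes of a $d$-representation-finite algebra?
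\end{question}

\end{document}
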